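\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A Complete Test for the Irreducibility of $y''=P(x,y)$\\ and for the Maximality of its Malgrange Pseudogroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider all equations $y''=P(x,y)$ in which $P$ is algebraic in $x$ and polynomial of degree at least two in $y$. We prove that the Malgrange pseudogroup is maximal unless an explicit change of variables makes the equation autonomous or self-similar. We also prove that the equation is irreducible unless it becomes autonomous. Both conditions are checked by differentiating the coefficients; no particular solution and no higher variational equation is needed. In particular, for these equations the criterion of Casale and Weil holds without its hypothesis on higher variational equations. The Appendix derives the result on the pseudogroup from the holonomy at large energy and at large time.
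\end{abstract}

\tableofcontents

\bigskip
\noindent\textbf{Keywords:} Ordinary Differential Equations, Differential Galois Theory, Malgrange Pseudogroup, Irreducibility, Abelian Integrals.

\noindent\textbf{MSC Classification:} 34M15, 34M55, 12H05, 37J30.

\section*{Introduction}

Painlev\'e \cite{painleve} asked which equations of order two define new functions, out of reach of linear equations, abelian functions and equations of order one. Such equations are called irreducible. Nishioka \cite{nishioka} and Umemura \cite{umemura} proved that the first Painlev\'e equation is one of them, and their method was extended to the other five, see for instance \cite{UW}. Equations with generic coefficients are treated in \cite{DF}.

Painlev\'e also expected a Galois group to give the answer. This role is now played by the pseudogroup of Malgrange \cite{malgrange}. Casale \cite{casale-irred} proved that a maximal pseudogroup forces irreducibility, but maximality is a stronger property and is much harder to establish. It was obtained for $P_I$ by Casale \cite{casale-P1}, for $P_{VI}$ outside Picard's case by Cantat and Loray \cite{CL}, and for the Painlev\'e equations with very general parameters by Casale and Davy \cite{CD}.

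Casale and Weil \cite{CW} gave a general criterion, aimed at equations $y''=f(x,y)$. It requires an algebraic solution along which the first variational equation has a Galois group that is not virtually solvable, and some higher variational equation has a group of dimension greater than $5$. See \cite{APT} for related computations. The criterion is only sufficient, and it says nothing in the absence of algebraic solutions. Its authors also point out that they have no bound for the order of the variational equation to be examined.

We give a necessary and sufficient condition when the nonlinearity is polynomial. Let $K$ be a finite extension of $\CC(x)$, and consider
\begin{equation}\tag{$E$}
y''=P(x,y)=p_ny^n+\dots+p_0,\qquad p_i\in K,\quad p_n\neq0,\quad n\geq2 .
\end{equation}
Put $N=n+1$. After an explicit affine change of $y$ and a change of derivation, both algebraic over $K$ (Section \ref{s:normal}), the equation takes the \emph{normal form}
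\begin{equation}\label{NF}
\ddot y=\frac{\partial V}{\partial y},\qquad V=\frac{y^N}{N}+\sum_{j=1}^{N-2}c_j\,y^j .
\end{equation}
The normal form is \emph{autonomous} if all the $c_j$ are constant. It is \emph{self-similar} if there are an algebraic function $t$ with $\dot t=1$ and constants $\kappa_j$ such that
\[
c_j=\kappa_j\,t^{s_j}\quad\text{for all } j,\qquad\text{where } s_j=-\frac{2(N-j)}{N-2}.
\]
Let $X=\partial_x+y'\partial_y+P\,\partial_{y'}$ and $\Omega=\iota_X(dx\wedge dy\wedge dy')$.

\begin{theorem}\label{main}
The Malgrange pseudogroup of $(E)$ is maximal, that is,
\[
Mal(X)=\{\varphi\mid \varphi^*dx=dx,\ \varphi^*\Omega=\Omega\},
\]
if and only if the normal form of $(E)$ is neither autonomous nor self-similar.
\end{theorem}

So the only obstructions are two visible symmetries, a translation and a scaling. Irreducibility itself is decided by the next statement, in which the coefficients need not be algebraic functions.

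\begin{theorem}\label{irred}
Let $K$ be any ordinary differential field whose constants contain $\CC$. The equation $(E)$ is reducible over $K$ if and only if its normal form is autonomous.

Suppose that it is not autonomous. If $n$ is even, every reducible solution is algebraic over $K$. If $n$ is odd, the reducible solutions that are not algebraic all satisfy one and the same equation of order one.
\end{theorem}

The statements contain $P_I$, $P_{II}$ and all the equations $y''=xy+y^2Q(x,y)$ with $0\neq Q\in\CC(x)[y]$. To our knowledge, maximality had not been characterized before on a class of nonlinear equations of order two depending on arbitrary functions. We do not treat right-hand sides with poles in $y$.

The idea behind Theorem \ref{main} is to replace the algebraic solution by curves that are always present. When the energy is large, the trajectories are close to hyperelliptic curves on which $x$ is frozen. The holonomy along their loops is close to the Hamiltonian flows of the action integrals, and every invariant structure must be preserved by these flows. This either settles the question or forces a coefficient to grow too fast as $t\to\infty$. A second limit, at large time, then gives a contradiction by Hodge theory.

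Several ingredients are borrowed. The two rescalings go back to Painlev\'e's $\alpha$-method and to Boutroux \cite{boutroux}, and the passage to action integrals is classical averaging. Holonomy as an obstruction to invariants comes from Ziglin \cite{ziglin} and from Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. Degenerations were used to compute pseudogroups in \cite{casale-P1,CD}. The proof of Theorem \ref{irred} develops the weight argument used for $P_I$ in \cite{nishioka,umemura}.

Section 1 gives the definitions. Section 2 proves Theorem \ref{irred}, and Section 3 contains applications. Theorem \ref{main} is proved in the appendices: Appendix A concerns periods, Appendix B concerns holonomy, and Appendix C puts them together.

\section{Definitions}

\subsection{Irreducibility}

We use the definitions of \cite[\S1.1]{CW}.

\begin{definition}
A solution is \emph{reducible} over $K$ if it belongs to the top of a finite tower of differential fields $K=K_0\subset\dots\subset K_m$ in which each $K_{i+1}$ is of one of four kinds:
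\begin{itemize}
\item algebraic over $K_i$;
\item generated by solutions of a linear differential system over $K_i$;
\item generated by the values of abelian functions at elements of $K_i$;
\item of transcendence degree one over $K_i$.
\end{itemize}
New constants are allowed. The equation is \emph{reducible} if it has a reducible solution $y$ such that $K(y,y')$ has transcendence degree $2$ over $K$.
\end{definition}

\subsection{The Normal Form}\label{s:normal}

Set $y=\rho Y+\beta$, and denote by a dot the derivation $\delta=\rho^2\,d/dx$. Then $(E)$ becomes
\[
\ddot Y=\rho^3\big(P(x,\rho Y+\beta)-\rho''Y-\beta''\big).
\]
We choose
\[
\rho^{\,n+3}p_n=1,\qquad \beta=-\frac{p_{n-1}}{np_n}\ \text{ if } n\geq3,\qquad \beta=\frac{\rho''/\rho-p_1}{2p_2}\ \text{ if } n=2 .
\]
The right-hand side is then monic and has no term in $Y^{n-1}$. Writing $y$ for $Y$, we get \eqref{NF}. If some $c_j$ is not constant, the only candidate for $t$ in the definition of self-similarity is $s_jc_j/\dot c_j$. The conditions of both theorems are therefore explicit identities between the coefficients and their derivatives.

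From now on we replace $K$ by a finite extension whenever this is convenient. We put
\[
z=\dot y,\qquad h=\frac{z^2}{2}-V,\qquad D=\delta+z\,\partial_y+V_y\,\partial_z ,
\]
where $\delta$ acts on coefficients. Thus $Dh=-\dot V$, with $\dot V=\sum\dot c_jy^j$. A \emph{Darboux polynomial} over a differential field $L\supset K$ is a nonzero $F\in L[y,z]$ that divides $DF$. Its \emph{cofactor} is $DF/F$.

\subsection{The Malgrange Pseudogroup}

Here $K$ is a field of algebraic functions. The pseudogroup $Mal(X)$ consists of the formal transformations that preserve all rational differential invariants of $X$. We use it only through the following consequence of Cartan's classification.

\begin{theorem}[{\cite[Annexe A]{casale-P1}, see also \cite[\S1.1]{CW}}]\label{cartan}
At least one of the following holds.
\begin{itemize}
\item[\rm(I)] There is a nonzero $1$-form $\omega$ with algebraic coefficients such that $\omega(X)=0$ and $\omega\wedge d\omega=0$.
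\item[\rm(II)] The foliation defined by $X$ is transversely affine: its conormal bundle has a rational flat connection whose local horizontal sections are differentials of first integrals.
\item[\rm(III)] $Mal(X)$ is maximal.
\end{itemize}
\end{theorem}

In case (I), $Mal(X)$ preserves the web formed by the conjugates of $\omega$, so it is not maximal. Properties (I) and (II) depend only on the foliation and persist on finite covers. We may therefore study them on the normal form.

\section{Irreducibility of $\frac{d^2y}{dx^2}=P(x,y)$}

\subsection{Reduction Modulo Derivatives}

The following lemma is the hyperelliptic case of the freeness of Petrov modules \cite{gavrilov}.

\begin{lemma}\label{petrov}
Let $k$ be a commutative $\QQ$-algebra, let $h\in k$, and let $V\in k[y]$ have leading term $y^N/N$. Consider the $k$-linear derivation $D_0=z\partial_y+V_y\partial_z$ of $\A=k[y,z]/(z^2-2(h+V))$.
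\begin{enumerate}
\item We have $\ker D_0=k$ and $\A=D_0\A\oplus\bigoplus_{j=0}^{N-2}k\,y^j$.
\item If $k$ is a field and the curve $z^2=2(h+V)$ is smooth, a rational function $G$ with $D_0G\in\A$ belongs to $\A$.
\item If moreover $k=\CC$, the forms $y^jdy/z$ with $0\leq j\leq N-2$ have linearly independent periods on this affine curve.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\A=k[y]\oplus zk[y]$. For $B\in k[y]$,
\[
D_0B=zB_y,\qquad D_0(zB)=V_yB+2(h+V)B_y .
\]
If $B$ has leading term $by^m$, the last polynomial has leading term $(1+2m/N)\,b\,y^{m+N-1}$. This gives 1. On a smooth curve $D_0$ has no zero, so it increases the order of every pole, which gives 2. Finally, a combination of the forms $y^jdy/z$ without periods has a single-valued primitive of moderate growth. This primitive lies in $\A$, and 1 implies 3.
\end{proof}

\subsection{Darboux Polynomials}

Let $L\supset K$ be an algebraically closed differential field. Give $y$ the weight $2$ and $z$ the weight $N$. Every nonzero element of $L(y,z)$ then has a weight and a top homogeneous form. The derivation $D$ raises weights by at most $N-2$, and its top part is
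\[
D_\infty=z\partial_y+y^{N-1}\partial_z .
\]
The top form of $h$ is $h_\infty=z^2/2-y^N/N$. By Lemma \ref{petrov} over $L(h_\infty)$, the homogeneous rational functions killed by $D_\infty$ are the $c\,h_\infty^m$ with $c\in L$ and $m\in\mathbb Z$.

\begin{lemma}\label{nointegral}
Suppose that \eqref{NF} is not autonomous. Let $G\in L(y,z)^*$ satisfy $DG=\lambda G$, with $\lambda\in L[y]$ of degree less than $N/2-1$. Then $G\in L$.
\end{lemma}

\begin{proof}
We begin with a remark: if $R$ has negative weight and $DR$ has weight greater than $-2N$, then the top form of $DR$ is in the image of $D_\infty$. Indeed, for $i\geq1$ the derivative $D(ch^{-i})=\dot c\,h^{-i}+ic\,\dot Vh^{-i-1}$ has weight at most $-2N$. Subtracting terms $ch^{-i}$ from $R$ therefore does not change the top form of $DR$. After finitely many subtractions the top form of $R$ is not killed by $D_\infty$, and the remark follows.

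The weight of $\lambda$ is less than $N-2$, so $D_\infty$ kills the top form of $G$. Hence $G=c\,h^m(1+R)$, where $R$ is zero or has negative weight, and
\[
\frac{DR}{1+R}=\lambda-\frac{\dot c}{c}+m\,\frac{\dot V}{h}.
\]
Suppose that the right-hand side is not zero. Its top form is then $by^j$ with $0\leq j\leq N-2$, or $by^j/h_\infty$ with $1\leq j\leq N-2$, for some $b\in L^*$. Its weight exceeds $-2N$. By the remark it is in the image of $D_\infty$, which contradicts Lemma \ref{petrov}.

So the right-hand side vanishes. Since $\dot V\neq0$ is not divisible by $h$, we get $m=0$ and $DR=0$. If $R\neq0$, the same argument applied to $R$ shows that $R$ has weight zero, which is false. Thus $G=c$.
\end{proof}

\begin{proposition}\label{darboux}
Suppose that \eqref{NF} is not autonomous. If $n$ is even, there is no irreducible Darboux polynomial over $L$. If $n$ is odd, there is at most one up to a factor in $L^*$, and it is defined over $\overline K$.
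\end{proposition}

\begin{proof}
A cofactor has weight at most $N-2$, so it belongs to $L[y]$ and has degree at most $N/2-1$. If $N$ is odd the inequality is strict, and Lemma \ref{nointegral} applies.

Let $N$ be even. The top form of a Darboux polynomial is a homogeneous Darboux polynomial of $D_\infty$. It is thus a product of the factors $z\pm\nu y^{N/2}$ of $h_\infty$, where $\nu^2=2/N$. These have cofactors $\pm\nu^{-1}y^{N/2-1}$. So the coefficient of $y^{N/2-1}$ in any cofactor is $\ell/\nu$ for some integer $\ell$.

If $F_1,F_2$ are irreducible Darboux polynomials, Lemma \ref{nointegral} shows that their integers $\ell_1,\ell_2$ are not zero, and then that $F_1^{\ell_2}F_2^{-\ell_1}\in L$. Hence $F_1$ and $F_2$ are proportional. Now normalize one coefficient of $F_1$ to be $1$, and apply this uniqueness in the algebraic closure of a free compositum of two copies of $L$ over $\overline K$. The two copies of $F_1$ coincide, so $F_1$ has coefficients in $\overline K$.
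\end{proof}

\subsection{The Irreducibility Criterion}

\begin{proof}[Proof of Theorem \ref{irred}]
If the normal form is autonomous, then $h$ is constant on solutions. The general solution is obtained by adjoining $\rho$, this constant, and a solution of $\dot y^2=2(h+V)$. So the equation is reducible.

Suppose that the normal form is not autonomous. For a solution $y$ and a differential field $L\supset K$, let $d(L)$ be the transcendence degree of $L(y,z)$ over $L$. If $d(L)=1$, the irreducible relation between $y$ and $z$ over $\overline L$ is a Darboux polynomial. By Proposition \ref{darboux}, $n$ is then odd and this relation is the unique Darboux polynomial, defined over $\overline K$. It remains to prove that a solution with $d(K)=2$ is irreducible.

For such a solution $d(L)$ is never $1$. Hence the value $d=2$ is preserved by differential extensions of transcendence degree at most one. Consider a linear or abelian step $K_i\subset K_{i+1}$ with $d(K_i)=2$. Let $L$ be generated over $K_i$ by a generic fundamental matrix of the linear system, or by a generic point of the abelian variety with the prescribed logarithmic derivative. Choose $L$ free from $K_{i+1}(y,z)$ over $K_i$. Then $d(L)=2$, and $LK_{i+1}$ is generated over $L$ by finitely many constants. Adjoining them one at a time gives $d(LK_{i+1})=2$, so $d(K_{i+1})=2$. By induction $y\notin K_m$.
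\end{proof}

\section{Applications to Classical Equations}

We first show that, for our equations, the first variational equation is enough in the criterion of \cite{CW}.

\begin{corollary}\label{corCW}
Suppose that $(E)$ has an algebraic solution $y_0$ such that the Galois group of $\xi''=P_y(x,y_0)\,\xi$ is $SL(2,\CC)$. Then $Mal(X)$ is maximal.
\end{corollary}

\begin{proof}
We pass to the normal form. By Theorem \ref{main}, it is enough to find, in the two exceptional cases, a solution of the variational equation with algebraic logarithmic derivative. In the autonomous case $\dot y_0$ is a solution; if it vanishes, the variational equation has constant coefficients. In the self-similar case $t\dot y_0+2y_0/(N-2)$ is a solution; if it vanishes, the variational equation is an Euler equation in $t$.
\end{proof}

\begin{example}
Along $y=0$, the variational equation of $y''=xy+y^2Q(x,y)$ is the Airy equation. So the pseudogroup is maximal for every nonzero $Q\in\CC(x)[y]$. In \cite[\S2]{CW} this is obtained provided that an auxiliary inhomogeneous linear equation has no rational solution.
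\end{example}

\begin{example}
Let $P\in\CC[x,y]$ have constant leading coefficient in $y$. The $c_j$ are then polynomials in $t$, whereas $s_j<0$. So $Mal(X)$ is maximal as soon as one $c_j$ is not constant. This covers $y''=6y^2+x$ and $y''=2y^3+xy+\alpha$ for every $\alpha$, as well as $y''=y^n+q(x)$ for every non-constant polynomial $q$.
\end{example}

\begin{example}
For the Emden--Fowler equation $y''=x^{-5k}y^2$ with $k\in\QQ$, one finds $\rho=x^k$ and
\[
c_1=-\tfrac14\,k(k-1)(7k-3)(7k-4)\,x^{8k-4}.
\]
The equation is reducible exactly for the five classical exponents $-5k=0,\,-\frac{15}7,\,-\frac52,\,-\frac{20}7,\,-5$. For the other exponents it is self-similar. It is then irreducible although its pseudogroup is not maximal.
\end{example}

\appendix
\bigskip
\centerline{\textbf{\Large -- Appendix --}}

\section{Periods of Hyperelliptic Curves}

Let $U=\eta^N/N+\sum_{j=1}^{N-2}\kappa_j\eta^j$ have constant coefficients. On the curves $\zeta^2=2(r+U(\eta))$ consider the periods
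\[
\Pi_\gamma(r)=\int_\gamma\zeta\,d\eta,\qquad T_\gamma(r)=\Pi_\gamma'(r)=\int_\gamma\frac{d\eta}{\zeta}.
\]

\begin{lemma}\label{hodge}
If $U\neq\eta^N/N$, the monodromy group acting on the span of the functions $T_\gamma$ is not virtually solvable.
\end{lemma}

\begin{proof}
Suppose that it is. Since $N\geq3$, the form $d\eta/\zeta$ is holomorphic on the compactified curve, whose genus is $g=\lfloor(N-1)/2\rfloor$. We use two results of Deligne on smooth projective families \cite[4.2.9 and 4.1.2]{deligne}: the identity component of the Zariski closure of the monodromy group is semisimple, and the invariant part of the cohomology is a constant Hodge substructure.

By the first result, a subgroup of finite index fixes all the $T_\gamma$. After a finite base change, the class of $d\eta/\zeta$ therefore lies in the invariant part. By the second, its derivative $-d\eta/\zeta^3$ is again the class of a holomorphic form.

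Put $f=2(r+U)$, and write $Rf_\eta+Bf=1$ with $R,B\in\CC(r)[\eta]$ and $m=\deg R\leq N-1$. Modulo $d(R/\zeta)$, the form $d\eta/\zeta^3$ equals $(2R_\eta+B)\,d\eta/\zeta$. By Lemma \ref{petrov}, $\deg(2R_\eta+B)\leq g-1$. But the coefficient of $\eta^{m-1}$ in $2R_\eta+B$ is $2m-N$ times the leading coefficient of $R$. So $m=N/2$ or $m\leq g$; in both cases $m\leq N/2$.

Let $r_0$ be such that $f_0=f(r_0,\cdot)$ has a multiple root. Then $R$ or $B$ has a pole at $r_0$. Clearing it and specializing, we get $R_0\,\partial_\eta f_0+B_0f_0=0$ with $R_0\neq0$ of degree at most $N/2$. The square-free part of $f_0$ divides $R_0$, so $f_0$ has at most $N/2$ distinct roots. Hence at least $N/2$ zeros of $U'$, counted with multiplicity, lie over each critical value of $U$. As $\deg U'=N-1$, there is only one critical value, and $U-\text{const}=(\eta-c)^N/N$. Since $U$ has no term of degree $N-1$ or $0$, we get $U=\eta^N/N$.
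\end{proof}

\section{Holonomy in the Slow Limits}

From now on $K$ is a field of algebraic functions. We let $t$ be a local solution of $\dot t=1$; it need not be algebraic.

\subsection{Transverse Structures}\label{s:trans}

Where $z\neq0$ we use $(t,h,y)$ as coordinates. With $z=\sqrt{2(h+V)}$, the leaves are the solutions of
\[
\frac{dt}{dy}=\frac{\partial z}{\partial h},\qquad \frac{dh}{dy}=-\frac{\partial z}{\partial t}.
\]
This is a Hamiltonian system in which $y$ is the time. The surfaces $y=\text{const}$ are transversals, and we let $\Sigma$ be the transversal $y=0$.

In case (I), the conjugates of $\omega$ induce on $\Sigma$ an algebraic multivalued line field. Its slope $dt/dh$ is infinite or algebraic over $K(h)$. Holonomy permutes its determinations.

In case (II), the first integrals $u$ with horizontal differential satisfy
\[
\partial_i\partial_ju=\sum_k\Gamma_{ij}^k\,\partial_ku\qquad(i,j,k\in\{t,h\}),
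\]
where the derivatives are taken at fixed $y$ and $\Gamma^k_{ij}\in K(y,z)$. The $\Gamma^k_{ij}$ are the Christoffel symbols of a torsion-free connection on each transversal, and holonomy preserves these connections. Their polar set is thus invariant away from $z=0$. Consequently they have a common denominator $z^mF$, where $F\in K[y,z]$ is a Darboux polynomial, possibly $1$. In particular they can be restricted to $\Sigma$.

For a function $S(q,p)$ put $X_S=S_p\partial_q-S_q\partial_p$, and put $\{S,S'\}=X_S(S')$. A direct computation shows that $X_S$ preserves the line field spanned by $\xi$ if and only if
\begin{equation}\label{inv}
\xi(\xi S)=(\dv\xi)\,\xi S ,
\end{equation}
the divergence being taken with respect to $dq\wedge dp$. For $\xi=\partial_p+g\,\partial_q$ this reads $L_g(S)=0$, where
\begin{equation}\label{Lg}
L_g(S)=S_{pp}+2gS_{pq}+g^2S_{qq}-g_qS_p+g_pS_q .
\end{equation}

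\subsection{Two Rescalings}\label{s:resc}

We use substitutions
\[
t=\Lambda^{\tau}q,\qquad y=\Lambda^{\mu}\eta,\qquad z=\Lambda^{\mu N/2}\zeta,\qquad h=\Lambda^{\mu N}p,
\]
where $\Lambda$ is a negative power of a small parameter $\e$, and $\sigma=\tau+\mu(N-2)/2$ is positive. Write $\Lambda^{-\sigma}=\e^d$ and $W_\e(q,\eta)=\Lambda^{-\mu N}V$. Then $\zeta^2=2(p+W_\e)$, and the leaves are the solutions of
\begin{equation}\label{slow}
\frac{dq}{d\eta}=\e^d\,\frac{\partial\zeta}{\partial p},\qquad \frac{dp}{d\eta}=-\e^d\,\frac{\partial\zeta}{\partial q}.
\end{equation}
Up to a constant factor, $D$ becomes $D_W+\e^d\partial$. Here $D_W=\zeta\partial_\eta+(\partial_\eta W_\e)\partial_\zeta$, and $\partial$ is the derivative with respect to $q$ at fixed $\eta,\zeta$.

\emph{Large energy.} We take $\tau=0$, $\mu=1$ and $\Lambda=\e^{-2}$. Then $d=N-2$ and
\[
W_\e=\frac{\eta^N}{N}+\sum_j\e^{2(N-j)}c_j(q)\,\eta^j .
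\]

\emph{Large time.} This limit is defined when $t$ is algebraic and, at some place above $t=\infty$, some $c_j$ has degree in $t$ greater than $s_j$. We take
\[
\tau=1,\qquad \mu=\max_j\frac{\deg c_j}{N-j}>-\frac2{N-2},
\]
so that $\sigma>0$. We choose $\Lambda$ to be a power of $\e^{-1}$ that makes all exponents integral. Then $W_\e$ is holomorphic at $\e=0$, and
\[
W_0=q^{\mu N}U(\eta q^{-\mu})
\]
for a polynomial $U\neq\eta^N/N$ as in Appendix A.

\subsection{The Logarithm of the Holonomy}

Fix one of the two limits and a generic point $(q_0,p_0)$. The curve $C:\zeta^2=2(p_0+W_0(q_0,\eta))$ is smooth. Let $\gamma$ be a loop in $C\setminus\{\zeta=0\}$, based at a fixed point above $\eta=0$. Such loops generate the homology of $C$.

Integrating \eqref{slow} along $\gamma$ gives a germ $\varphi_\gamma=\mathrm{id}+O(\e^d)$, holomorphic in $(q,p,\e)$. For $\e\neq0$ it is a holonomy map of $\Sigma$. By the formula of Magnus \cite{magnus}, its formal logarithm is $\e^dX_{S_\gamma}$, where $S_\gamma$ is a power series in $\e$ with holomorphic coefficients. This series is the sum of $\int_\gamma\zeta\,d\eta$ and, for each $k\geq2$, of $\e^{(k-1)d}$ times iterated integrals of Poisson brackets of $k$ values of $\zeta$. Two facts follow, for any family $W_\e$ of this shape.
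\begin{itemize}
\item[(a)] $S_\gamma=\int_\gamma\zeta\,d\eta+O(\e^d)$, and the error term vanishes if $W_\e$ does not depend on $q$.
\item[(b)] Changing $W_\e$ by $\e^eQ(q,\eta)+O(\e^{e+1})$, with $e\geq1$, changes $S_\gamma$ by
\[
\e^e\int_\gamma Q\,\frac{d\eta}{\zeta}+O(\e^{e+1}).
\]
\end{itemize}
Let $\mathfrak g$ be the complex Lie algebra generated by the $S_\gamma$ under the Poisson bracket.

\begin{lemma}\label{preserve}
For every $S\in\mathfrak g$, the field $X_S$ preserves each determination of the line field in case {\rm(I)}, and it preserves the connection in case {\rm(II)}.
\end{lemma}

\begin{proof}
As $(q_0,p_0)$ is generic, the rescaled structures are Laurent series in a root of $\e$, with coefficients holomorphic near $(q_0,p_0)$. Some power $\varphi_\gamma^\ell$ preserves each of them, hence so does $\varphi_\gamma^k$ for all $k\in\ell\mathbb Z$. At each order in $\e$, invariance under $\exp(k\e^dX_{S_\gamma})$ is a polynomial identity in $k$. It therefore holds for all $k$, and we differentiate at $k=0$. Invariance passes to linear combinations and brackets.
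\end{proof}

In case (I), we span the line field by $\xi=\xi_0+o(1)$ with $\xi_0\neq0$. Taking the lowest order in \eqref{inv}, we see that the leading term of every element of $\mathfrak g$ satisfies \eqref{inv} with $\xi_0$.

\begin{lemma}\label{bracket}
Suppose that $W_\e=W^0_\e(\eta)+\e^e\phi(q)Q(\eta)+O(\e^{e+1})$, where $e\geq1$, $W_\e^0$ does not depend on $q$, and $Q\neq0$ satisfies $Q(0)=0$ and $\deg Q\leq N-2$. Then there are loops $\gamma,\gamma'$ such that
\[
\{S_\gamma,S_{\gamma'}\}=\e^e\phi'(q)\,\Delta(p)+O(\e^{e+1})\qquad\text{with }\Delta\not\equiv0 .
\]
\end{lemma}

\begin{proof}
By (a) and (b), $S_\gamma$ is the sum of a function of $(p,\e)$, of $\e^e\phi(q)\int_\gamma Q\,d\eta/\zeta$, and of higher terms. This gives the formula, with
\[
\Delta=\int_\gamma\frac{d\eta}\zeta\int_{\gamma'}\frac{Q\,d\eta}\zeta-\int_{\gamma'}\frac{d\eta}\zeta\int_\gamma\frac{Q\,d\eta}\zeta .
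\]
By Lemma \ref{petrov}, $\Delta$ does not vanish for all pairs of loops.
\end{proof}

\section{The Proofs}

\subsection{Large Energy}

Put
\[
a=\frac12+\frac1N,\qquad b_j=\frac{j+1}N-\frac12,\qquad s_j'=\frac{b_j}{1-a}.
\]
Then $s_j=(b_j-a)/(1-a)<s_j'$. On the curves $\zeta^2=2(p+\eta^N/N)$, homogeneity gives
\[
\int_\gamma\zeta\,d\eta=A_\gamma\,p^a,\qquad \int_\gamma\frac{\eta^jd\eta}{\zeta}=I_{j,\gamma}\,p^{b_j}.
\]
By Lemma \ref{petrov}, the linear forms $A,I_1,\dots,I_{N-2}$ on $H_1(C,\CC)$ are independent. So we can prescribe their values by taking complex combinations of the $S_\gamma$. In particular, some element of $\mathfrak g$ has leading term $p^a$.

\begin{proposition}\label{energy}
Suppose that \eqref{NF} is not autonomous. In case {\rm(II)}, some $c_j$ is a non-constant polynomial in $t$. In case {\rm(I)}, one of the following holds:
\begin{enumerate}
\item some $c_j$ is a non-constant polynomial in $t$;
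\item the normal form is self-similar;
\item $t$ can be chosen algebraic, and $c_j=\kappa t^{s_j}+\kappa't^{s_j'}$ for some $j$ and some constants with $\kappa'\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell$ be the largest index for which $c_\ell$ is not constant. By Lemma \ref{bracket}, $\mathfrak g$ contains an element with leading term $c_\ell'(q)\,p^{b_\ell+a-1}$, where primes on $c_\ell$ denote derivatives with respect to $q$.

\medskip\noindent\emph{Case {\rm(II)}.} Suppose that $c_\ell$ is not a polynomial in $t$. Taking repeated brackets with an element of leading term $p^a$, we obtain elements with leading terms
\[
c_\ell^{(k)}(q)\,p^{b_\ell+k(a-1)},\qquad k\geq1 .
\]
The Hamiltonian fields of these leading terms are linearly independent over $\CC$. So the fields $X_S$, for $S\in\mathfrak g$, span a space of infinite dimension over $\CC((\e))$. But a field preserving a connection is determined by its $1$-jet at one point, so this dimension is at most $6$. This is a contradiction.

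\medskip\noindent\emph{Case {\rm(I)}: the leading line field.} Expand the slope $dt/dh$ in descending powers of $h$; the coefficients belong to $\overline K$. A term $\phi(t)h^m$ contributes $\e^{-2N(m+1)}\phi(q)p^m$ to the rescaled slope $g=dq/dp$. Thus $\xi_0$ is $\partial_p$, or $\partial_q$, or $\partial_p+\phi(q)p^{-1}\partial_q$ with $\phi\in\overline K$.

The first possibility is excluded by \eqref{inv} applied to $p^a$. In the second, \eqref{inv} applied to $c_\ell'(q)p^{b_\ell+a-1}$ gives $c_\ell'''=0$, so 1 holds. In the third, \eqref{Lg} applied to $p^a$ gives $\phi'=a-1$. We may then choose $t=\phi/(a-1)$, which is algebraic, and the leading slope is
\[
g_0=(a-1)\,\frac qp .
\]
We compute
\[
L_{g_0}(q^sp^b)=w(w-a)\,q^sp^{b-2},\qquad w=b+(a-1)s .
\]
So $L_{g_0}(c(q)p^{b_j})=0$ is an Euler equation for $c$, with exponents $s_j$ and $s_j'$.

Suppose that 2 fails, and let $j$ be the largest index for which $c_j$ is not a constant multiple of $t^{s_j}$. To obtain 3, it suffices to prove
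\begin{equation}\label{goal}
L_{g_0}\big(c_j(q)\,p^{b_j}\big)=0 .
\end{equation}

\medskip\noindent\emph{Case {\rm(I)}: proof of \eqref{goal}.} Write $o_k=2(N-k)$. If $c_k=0$ for all $k>j$, then (a) and (b) give
\[
S_\gamma=A_\gamma p^a+\e^{o_j}I_{j,\gamma}\,c_jp^{b_j}+O(\e^{o_j+1}).
\]
A combination with $A=0$ and $I_j=1$ yields \eqref{goal}.

Otherwise let $i>j$ be the largest index with $c_i\neq0$, so that $c_i=\kappa_it^{s_i}$. We compare our equation with the self-similar one defined by $V^0=y^N/N+\sum_{k>j}c_ky^k$. The latter is invariant under $(t,y)\mapsto(\lambda t,\lambda^{-2/(N-2)}y)$. This group preserves $\Sigma$, and its orbits there have slope exactly $g_0$. By Lemma \ref{preserve}, the Hamiltonians $S^0_\gamma$ of $V^0$ satisfy $L_{g_0}(S^0_\gamma)=0$.

Let $S$ be a complex combination of the $S_\gamma$, and let $S^0$ be the same combination of the $S_\gamma^0$. By (a) and (b),
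\begin{align*}
S&=A\,p^a+\e^{o_i}I_i\,c_ip^{b_i}+O(\e^{o_i+1}),\\
S-S^0&=\e^{o_j}I_j\,c_jp^{b_j}+O(\e^{o_j+1}),
\end{align*}
and the triple $(A,I_i,I_j)$ can be chosen freely. Write $g=g_0+\psi$. The identity $L_g(S)=0$ becomes
\begin{equation}\label{pert}
L_{g_0}(S-S^0)+M(S)=0,
\end{equation}
where
\[
M(S)=2\psi S_{pq}+(2g_0\psi+\psi^2)S_{qq}-\psi_qS_p+\psi_pS_q .
\]
If $\psi=0$, we get \eqref{goal} at once. Otherwise let $\e^e\chi(q)p^m$ be the leading term of $\psi$, so that $e=-2N(m+1)>0$.

Suppose first that $e+o_i\geq o_j$, and choose $(A,I_i,I_j)=(0,0,1)$. Then $M(S)$ has order greater than $o_j$, and the coefficient of $\e^{o_j}$ in \eqref{pert} gives \eqref{goal}.

Suppose now that $e+o_i<o_j$. Then $e<2N$, so $m\neq-2$. For $(A,I_i,I_j)=(1,0,0)$, the coefficient of $\e^e$ in \eqref{pert} is $-a\chi'p^{m+a-1}$. So $\chi$ is constant. For $(A,I_i,I_j)=(0,1,0)$, the coefficient of $\e^{e+o_i}$ is
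\[
\chi\,\kappa_i\,s_i\,q^{s_i-1}p^{m+b_i-1}\,\big(2b_i+2(a-1)(s_i-1)+m\big).
\]
Since $b_i+(a-1)s_i=a$, the last factor equals $m+2$. This coefficient is therefore not zero, so this case does not occur.
\end{proof}

\subsection{Large Time}

In this subsection we assume that the large time limit is defined. Put $r=pq^{-\mu N}$ and $\theta=\mu(N+2)/2$. With the notation of Appendix A, the leading term of $S_\gamma$ is
\[
q^\theta\,\Pi_\gamma(r).
\]
The scaling group of the $(q,p)$-plane is generated by $\Theta=q\partial_q+\mu Np\,\partial_p$. In the coordinates $(q,r)$ we have $\Theta=q\partial_q$ and $\dv\Theta=\mu N+1$.

The line fields and tensors obtained below are leading terms, under this scaling, of algebraic objects on $\Sigma$. They are therefore algebraic and homogeneous.

\begin{lemma}\label{line}
Let $\xi_0$ span an algebraic line field that is invariant under $\Theta$ and under the Hamiltonian fields of all the $q^\theta\Pi_\gamma(r)$. Then $\mu=0$ and $\xi_0$ is proportional to $\partial_q$.
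\end{lemma}

\begin{proof}
If $\xi_0$ is not proportional to $\Theta$, we may take $\xi_0=\partial_r+k(r)\Theta$ with $k$ algebraic. Then \eqref{inv} reads
\[
\big(\partial_r+(\theta-\mu N-1)k\big)\big(\partial_r+\theta k\big)\,\Pi_\gamma=0 .
\]
All the $\Pi_\gamma$ thus satisfy an equation that factors into operators of order one with algebraic coefficients. Their monodromy is virtually solvable, which contradicts Lemma \ref{hodge}.

So we may take $\xi_0=\Theta$, and \eqref{inv} gives $\theta(\theta-\mu N-1)=0$. As $\theta-\mu N-1=-\sigma\neq0$, we get $\mu=0$.
\end{proof}

To exclude affine structures we need to locate their poles in the limit. For fixed $q$, the \emph{level} $p$ is the curve $\zeta^2=2(p+W_0)$. It is reducible only if $2(p+W_0)$ is a square. This happens for at most one value $p=p_1(q)$, because two non-constant squares cannot differ by a nonzero constant.

\begin{lemma}\label{poles}
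Suppose that $\mu\neq0$. Let $F\in K[y,z]$ be a Darboux polynomial, and let $F_0(q,\eta,\zeta)$ be its leading term in the large time limit. For generic $q$, the zeros of $F_0$ lie on the reducible level. If there is no reducible level, $F_0$ has no zero.
\end{lemma}

\begin{proof}
Write the rescaled polynomial as $F_\e=F_0+O(\e)$. For fixed $q$, the polynomial $F_0$ is a Darboux polynomial of the limit of $D_W$, so its zero set is a union of components of levels. Hence
\[
F_0=R(q,p)\,(\zeta-Z)^\ell ,
\]
where $R$ is polynomial in $p$, $\ell\geq0$, and $Z^2=2(p_1+W_0)$. The last factor is absent if there is no reducible level. We must show that $R$ does not vanish at a point $(q_1,p_2)$ with $q_1$ generic and $p_2\neq p_1(q_1)$.

Let $\Oc$ be the ring of holomorphic germs at this point. Let $\widehat\A$ be the $\e$-adic completion of
\[
\Oc[[\e]][\eta,\zeta]\big/\big(\zeta^2-2(p+W_\e)\big).
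\]
Lemma \ref{petrov} applies to $D_W$ modulo each power of $\e$. If there is a reducible level, then $\zeta-Z$ is a unit of $\widehat\A$, since $\zeta^2-Z^2=2(p-p_1)+O(\e)$. So $G=F_\e(\zeta-Z)^{-\ell}=R+O(\e)$ satisfies
\[
(D_W+\e^d\partial)\,G=\lambda G\qquad\text{for some }\lambda\in\widehat\A .
\]
Reducing modulo $\e$ shows that $\lambda=O(\e)$. Write $\lambda=D_Wu+B$, where $u$ and $B$ are $O(\e)$ and $B=\sum\e^kB_k$ is a polynomial in $\eta$ of degree at most $N-2$. Then $G_1=G\exp(-u)$ satisfies
\[
(D_W+\e^d\partial)\,G_1=\big(B+O(\e^{d+1})\big)\,G_1 .
\]

Let $e$ be the minimum of $d$ and the order of $B$. Since $D_WG_1=O(\e^e)$, the element $G_1$ is congruent modulo $\e^e$ to an element of $\Oc[[\e]]$. Now take the coefficient of $\e^e$. It shows that $B_eR$ (if $e<d$), or $B_dR-\partial R$ (if $e=d$), lies in the image of $D_W$ modulo $\e$. Here $\partial R=R_q-R_p\,\partial_qW_0$. These expressions are polynomials in $\eta$ of degree at most $N-2$, so they vanish. For $e<d$ this is absurd. Hence
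\[
B_dR=R_q-R_p\,\partial_qW_0 .
\]
As $\mu\neq0$ and $U\neq\eta^N/N$, the coefficient of some $\eta^j$, $j\geq1$, in $\partial_qW_0$ is a unit of $\Oc$. So $R_p\in R\,\Oc$. The nonzero polynomial $R(q_1,\cdot)$ therefore does not vanish at $p_2$.
\end{proof}

\begin{proposition}\label{time}
Suppose that \eqref{NF} is not autonomous and that the large time limit is defined. Then {\rm(I)} does not hold. If $\mu\neq0$, then {\rm(II)} does not hold either.
\end{proposition}

\begin{proof}
Assume (I). By Lemmas \ref{preserve} and \ref{line}, we have $\mu=0$ and we may take $\xi_0=\partial_q$. The $c_j$ are then bounded at our place and are not all constant. So
\[
V=U(y)+t^{-s}Q(y)+o(t^{-s})
\]
with $s>0$, $Q\neq0$, $Q(0)=0$ and $\deg Q\leq N-2$. By Lemma \ref{bracket}, an element of $\mathfrak g$ has leading term $q^{-s-1}\Delta(p)$. This function is not affine in $q$, which contradicts \eqref{inv}.

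Assume (II) and $\mu\neq0$. Let $\Gamma_\e(q,\eta,\zeta)$ be the Christoffel symbols in the coordinates $(q,p)$ on the transversals $\eta=\text{const}$. Write
\[
\Gamma_\e=\e^{-k}\big(\Gamma_*+O(\e)\big),
\]
with $k\geq0$ as small as possible. By Section \ref{s:trans}, $\Gamma_*$ is rational in $(\eta,\zeta)$, with a denominator $\zeta^mF_0$.

The flow of \eqref{slow} transports $\Gamma_\e$ and is the identity modulo $\e$. So $\Gamma_*$ is constant on the levels: it is a function of $(q,p)$, rational in $p$. The function $\zeta$ does not vanish identically on any level. By Lemma \ref{poles}, for generic $q$ the only possible finite pole of $\Gamma_*$ is $p=p_1(q)$.

Suppose that $k>0$. At lowest order, Lemma \ref{preserve} says that the Hamiltonian fields of the $q^\theta\Pi_\gamma$ preserve $\Gamma_*$, viewed as a nonzero symmetric tensor of type $(1,2)$. They then preserve the lines $\xi$ such that $\Gamma_*(\xi,\xi)\wedge\xi=0$. If this cubic form vanishes identically, then $\Gamma_*(\xi,\xi)=\vartheta(\xi)\,\xi$ for a nonzero $1$-form $\vartheta$, and they preserve $\ker\vartheta$. In both cases we obtain a line field that contradicts Lemma \ref{line}.

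So $k=0$, and these Hamiltonian fields preserve the connection with symbols $\Gamma_*$. This condition expresses their second derivatives linearly in terms of their $1$-jets. Along a generic line $q=q_1$, the $1$-jets therefore satisfy a linear differential system in $p$ with at most one finite singular point. The first components of the fields are the $T_\gamma(pq_1^{-\mu N})$, up to a common constant. Hence the monodromy of the $T_\gamma$ is cyclic, which contradicts Lemma \ref{hodge}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If the normal form is autonomous, (I) holds with $\omega=dh$. If it is self-similar, the scaling $(t,y)\mapsto(\lambda t,\lambda^{-2/(N-2)}y)$ preserves the foliation. Its generator is algebraic, and together with $D$ it spans an integrable plane field, so (I) holds again. In both cases $Mal(X)$ is not maximal.

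Suppose that the normal form is neither autonomous nor self-similar.

If (II) holds, Proposition \ref{energy} shows that some $c_j$ is a non-constant polynomial in $t$. Then $t$ is algebraic, and the large time limit is defined with $\mu>0$. This contradicts Proposition \ref{time}.

If (I) holds, we are in case 1 or case 3 of Proposition \ref{energy}. In both, $t$ is algebraic and some $c_j$ has degree greater than $s_j$ at a place above $t=\infty$. The large time limit is defined, and Proposition \ref{time} again gives a contradiction.

By Theorem \ref{cartan}, $Mal(X)$ is maximal.
\end{proof}

\end{document}
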